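\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Trace}{Trace}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\hp}{\tfrac{\pi}{2}}

\theoremstyle{plain}
\newtheorem{theoremlet}{Theorem}
\renewcommand{\thetheoremlet}{\Alph{theoremlet}}
\newtheorem{corollarylet}[theoremlet]{Corollary}
\newtheorem*{GW}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{examplelet}[theoremlet]{Example}
\newtheorem{remarklet}[theoremlet]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Focal Width, Proper Focal Points, and Rigidity}
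\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C20, 53C24}
\keywords{Focal radius, rigidity, intermediate Ricci curvature, projective space}

\begin{abstract}
Guijarro and Wilhelm proved that if $\Ric_k M\ge k$, then a submanifold $N$ of dimension at least $k$ has focal radius at most $\frac{\pi}{2}$, and that equality for a closed $N$ forces $M$ to be covered by a sphere or a projective space. We reach the same conclusion from a weaker hypothesis: $N$ is complete, and on every normal geodesic the first focal points on the two sides of $N$ are $\pi$ apart. Focal points that arise only from geodesics with a common footpoint may be ignored. Every complete curve in the unit sphere satisfies this hypothesis.

If $\sec\ge1$, and $N$ has codimension at least two and is not totally geodesic, then completeness is not needed, and $M$ has constant curvature $1$. We also classify the manifolds in which the focal radius $\frac{\pi}{2}$ is attained when curvature is bounded only along the normal geodesics.
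\end{abstract}

\maketitle

Let $M$ be a complete, connected Riemannian $n$--manifold. One writes $\Ric_k\ge k$ if $\sum_{i=1}^k\sec(a,X_i)\ge k$ whenever $a,X_1,\dots,X_k$ are orthonormal. The cases $k=1$ and $k=n-1$ are $\sec\ge1$ and $\Ric\ge n-1$. Our starting point is the following result.

\begin{GW}[Guijarro--Wilhelm {\cite[Theorems A and B]{GW}}]
If $\Ric_k\ge k$, then every submanifold $N$ with $k\le\dim N\le n-1$ has focal radius $\le\frac{\pi}{2}$. If $N$ is closed and embedded and has focal radius $\frac{\pi}{2}$, then $N$ is totally geodesic, and the universal cover of $M$ is isometric to a sphere or a projective space with a standard metric.
\end{GW}

The focal radius is a minimum over all normal directions and all focal points. We show that rigidity is governed by a larger quantity. Throughout, $N$ is a connected, immersed submanifold of dimension $p$, with $1\le p\le n-1$. Let $v$ be a unit normal vector and $\gamma_v$ its geodesic. Call $\gamma_v(t)$ a \emph{proper focal point} if some $N$--Jacobi field $J$ with $J(0)\ne0$ vanishes at $t$. Let $\tau(v)\in(0,\infty]$ be the first positive time at which this happens, and define the \emph{focal width} of $N$ along $\gamma_v$ by
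\[
w(v)=\tau(v)+\tau(-v).
\]
Clearly $w(v)$ is at least twice the focal radius.

\begin{theoremlet}\label{main}
Suppose that $\Ric_k\ge k$ and $p\ge k$.

\noindent 1. For every unit normal vector $v$ we have $w(v)\le\pi$.

\noindent 2. If $N$ is complete and $w\equiv\pi$, then the universal cover of $M$ is isometric to the unit sphere, or to a complex, quaternionic or Cayley projective space with its standard metric of curvature in $[1,4]$. In the projective cases $N$ is totally geodesic.
\end{theoremlet}

Part 1 is a direct consequence of the comparison method of \cite{GW}. The new statement is Part 2, which weakens the hypotheses of the rigidity theorem above in three ways. The two focal points need not be placed symmetrically about $N$, nothing is assumed about focal points that are not proper, and $N$ need not be closed or embedded. There are also many more extremal submanifolds. In the unit sphere, $w\equiv\pi$ holds for every totally umbilic submanifold, and in particular for \emph{every} curve. One consequence is that the minimum in the definition of the focal radius can be replaced by an average.

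\begin{corollarylet}\label{average}
Suppose that $\Ric_k\ge k$ and that $N$ is closed with $p\ge k$. The average over the unit normal bundle of the distance to the first focal point is $\le\frac{\pi}{2}$. If it equals $\frac{\pi}{2}$, then the conclusions of Part 2 of Theorem \ref{main} hold.
\end{corollarylet}

The bound in Part 1 is local in $N$, so one can ask whether Part 2 is local too. For the new extremal submanifolds it is, provided $\sec\ge1$ and the codimension is at least two.

\begin{theoremlet}\label{local}
Suppose that $\sec\ge1$. Let $N$ be a submanifold of codimension $\ge2$, not necessarily complete, with $w\equiv\pi$. If $N$ is not totally geodesic, then $M$ has constant curvature $1$.
\end{theoremlet}

Thus for $n\ge3$ an arbitrarily short nongeodesic arc of focal width $\pi$ determines the universal cover of $M$. Because Theorem \ref{main} ignores the focal points that are not proper, it also combines well with analytic continuation.

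\begin{corollarylet}\label{analytic}
If $M$ is real analytic, then Part 2 of Theorem \ref{main} holds without the hypothesis that $N$ is complete.
\end{corollarylet}

The next example shows that Corollary \ref{analytic} fails for smooth metrics, and that neither condition on $N$ in Theorem \ref{local} can simply be omitted.

\begin{examplelet}\label{spindle}
Let $K(r)\ge1$ be a smooth even function that equals $1$ near $0$ and equals a constant $K_0>1$ outside a very small interval. Let $\varphi''+K\varphi=0$ and $\varphi'(0)=0<\varphi(0)$, and scale $\varphi$ so that $|\varphi'|=1$ at its first zeros. Then $\varphi'^2+\varphi^2\le1$, so $dr^2+\varphi^2g_{\Sp^{n-1}}$ is a smooth metric on $S^n$ with $\sec\ge1$ and nonconstant curvature.

Let $N$ be a short meridian arc centered on $\{r=0\}$. Each of its normal geodesics lies in a totally geodesic surface of revolution containing $N$, and stays where $K=1$. Hence $\tau\equiv\frac{\pi}{2}$. If $n=2$, then $w\equiv\pi$ for all nearby arcs as well. If $n\ge3$ and $K_0$ is large, then $N$ has focal points at distance $\pi\varphi(0)<\frac{\pi}{2}$, and these are not proper.
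\end{examplelet}

We say that $(M,N)$ satisfies the \emph{radial hypothesis} if $p\ge k$ and the inequality defining $\Ric_k\ge k$ holds whenever $a$ is tangent to a geodesic that leaves $N$ orthogonally. Guijarro and Wilhelm point out that this suffices for their bound, but that their proof of rigidity needs the global hypothesis. We determine what the radial hypothesis gives.

\begin{theoremlet}\label{radial}
Suppose that $(M,N)$ satisfies the radial hypothesis, that $N$ is complete, and that $\tau\ge\frac{\pi}{2}$ everywhere. Then the universal cover of $M$ is isometric to the unit sphere, or is diffeomorphic to a complex, quaternionic or Cayley projective space.
\end{theoremlet}

In the projective case, ``diffeomorphic'' cannot be replaced by ``isometric''.

\begin{examplelet}\label{CP}
Let $m\ge2$. Around $N=\mathbb{C}P^{m-1}$, the metric of $\mathbb{C}P^m$ is $dt^2+\cos^2t\,g_N+\varphi(t)^2\theta^2$, where $\theta$ is the connection form of the unit normal bundle and $\varphi=\sin t\cos t$. Make a $C^2$--small change of $\varphi$ with compact support in $(0,\frac{\pi}{2})$. The radial curvatures are then $1$ and $-\varphi''/\varphi>1$, and $N$ still has focal radius $\frac{\pi}{2}$. The new metric is not symmetric, since $\varphi''/\varphi$ is not constant.
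\end{examplelet}

As far as we know, \cite{GW} is the strongest earlier rigidity theorem at this threshold for submanifolds of positive dimension. Its sequel \cite{GW2} bounds the second fundamental form in terms of the focal radius. The theorems of Ge \cite{Ge} and Chow--Wan \cite{CW} concern the smaller threshold $\frac{\pi}{4}$ for hypersurfaces with nontrivial topology. The rank rigidity theorems in \cite{Sch} and \cite{SSW} make assumptions on all geodesics of $M$.

The proof in \cite{GW} follows the Diameter Rigidity Theorem \cite{GG1} and studies a totally geodesic set dual to $N$. A general curve in the sphere has no such dual set, so we need a different mechanism. We show that the normal geodesics fill out totally geodesic lunes of curvature $1$. Deforming a lune gives vector fields that are Jacobi along \emph{all} of its geodesics, and not just the ones normal to $N$. This rules out early focal points. Where the mean curvature of $N$ is nonzero, it also produces geodesics of length $\pi$ without conjugate points. When $N$ is totally geodesic we build a double disk bundle, in the spirit of \cite{GG1}, \cite{Heb} and \cite{GW}, and then apply the theorem of Guijarro and Wilhelm. Theorem \ref{local} uses a variant of a theorem of Panov and Petrunin \cite{PP}, which we prove in the form we need.

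The paper has two parts. Part 1 consists of Sections \ref{s:jacobi}--\ref{s:hemi} and ends with the proof of Theorem \ref{local}. Part 2 consists of Sections \ref{s:focal}--\ref{s:radial}, and contains the proofs of Theorems \ref{main} and \ref{radial} and of the two corollaries.

\begin{remarklet}
We do not know whether Theorem \ref{local} holds under $\Ric_k\ge k$ for $k\ge2$, or whether Theorem \ref{radial} extends to all $N$ with $w\equiv\pi$. Nor do we treat the equality case of the count of focal points with multiplicity in \cite[Theorem A]{GW}.
\end{remarklet}

\section*{Notations and Conventions}

We set $q=n-p$ and write $\nu N$ and $\nu^1N$ for the normal and unit normal bundles. The round metric on the fibers of $\nu^1N$ is $g_0$. The mean curvature vector is $H=\frac1p\Trace\mathrm{II}$. For $v\in\nu^1_xN$ put
\[
f=f_v(t)=\cos t-\ip{H}{v}\sin t,
\]
and let $\rho(v)\in(0,\pi)$ be the first positive zero of $f_v$. Then $\rho(v)+\rho(-v)=\pi$.

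The $N$--Jacobi fields along $\gamma_v$ are the normal Jacobi fields with $J(0)\in T_xN$ and $J'(0)^{TN}=S_vJ(0)$, where $S_vX=(\nabla_Xv)^{TN}$. For $z\in\nu_xN\cap v^\perp$, we let $J_z$ be the one with $J_z(0)=0$ and $J_z'(0)=z$. For $X\in T_xN$, we let $E_X$ be its parallel translate along $\gamma_v$.

We write $R_a$ for $R(\cdot,a)a$ on $a^\perp$. A geodesic $\gamma$ of length $\pi$ is \emph{round} if $R_{\gamma'}=\id$ along it. By averaging, the global and the radial hypothesis for $k$ each imply the same hypothesis for all larger $k$. We use the following standard facts.

\begin{enumerate}
\item[(F1)] The number of focal points of $\gamma_v$, counted with multiplicity, in an interval whose ends are not focal is locally constant in $v$. This follows from the Morse Index Theorem.
\item[(F2)] Let $\mathcal V\subset\gamma'^\perp$ be a parallel, $R_{\gamma'}$--invariant subbundle on which $R_{\gamma'}\ge\id$. Suppose the nonzero Jacobi fields in $\mathcal V$ with $J(0)=0$ have no zeros in $(0,b)$. Then their Riccati operator satisfies $S\le\cot t\cdot\id$ on $(0,b)$. Hence $|J|/\sin t$ is nonincreasing, and is constant only if $J/\sin t$ is parallel. If $S(t_0)=\cot t_0\cdot\id$, then $R_{\gamma'}=\id$ on $\mathcal V$ over $[0,t_0]$.
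\item[(F3)] If $\Ric(\gamma',\gamma')\ge n-1$ on $[0,\pi]$ and $\gamma(0)$ has no conjugate points in $(0,\pi)$, then $\gamma$ is round.
\item[(F4)] If the geodesics from $e$ with initial vectors in an open set $\mathcal U$ of unit vectors are round, then $\exp_e$ pulls $g$ back to $dr^2+\sin^2r\,g_{\Sp^{n-1}}$ on $(0,\pi)\times\mathcal U$. If $\mathcal U$ is the whole unit sphere, then $M$ has constant curvature $1$.
\end{enumerate}

\part*{Part 1: Local Rigidity}

In Section \ref{s:jacobi} we bound the focal width and describe the Jacobi fields in the case of equality. Section \ref{s:surfaces} shows how totally geodesic surfaces exclude focal points. Section \ref{s:mean} treats the points where $H\ne0$, and Section \ref{s:hemi} proves Theorem \ref{local}. The radial hypothesis is always in force. We say so when the global hypothesis is needed.

\section{The Jacobi Fields of an Extremal Submanifold}\label{s:jacobi}

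The first result is the comparison argument of \cite[Section 2]{GW}, applied to the fields $J_z$.

\begin{proposition}\label{split}
For every $v\in\nu^1_xN$ we have $\tau(v)\le\rho(v)$. Equality holds if and only if $f_vE_X$ is an $N$--Jacobi field on $[0,\rho(v)]$ for all $X\in T_xN$.
\end{proposition}

\begin{proof}
Let $Z(t)=\{J_z(t)\}\oplus\{J_z'(t):J_z(t)=0\}$. This is a smooth bundle along $\gamma_v$. Let $T(t)$ be its orthogonal complement in $\gamma_v'^\perp$, so that $T(0)=T_xN$. On $[0,\tau(v))$ the only $N$--Jacobi fields with zeros are among the $J_z$. So on this interval the $N$--Jacobi fields induce a smooth self-adjoint Riccati operator $\hat S$ on $T(t)$, with $\hat S(0)=S_v$. It satisfies Wilking's transverse Jacobi equation
\[
\hat S'+\hat S^2+R^T+3AA^*=0
\]
(\cite{Wi2}; see also \cite[Section 1]{GW}). Here $R^T$ is the compression of $R_{\gamma'}$ to $T$, and $A$ vanishes identically exactly when $T$ and $Z$ are parallel.

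Define $\theta\in(0,\pi)$ by $\cot\theta=\frac1p\Trace\hat S$. Since $\Trace R^T\ge p$, the trace of the equation gives $\theta'\ge1$. Also $\theta(0)=\pi-\rho(v)$. Hence $\tau(v)\le\rho(v)$. If equality holds, then $\theta'\equiv1$, which forces $\hat S=(f'/f)\id$, $A=0$ and $R^T=\id$. The bundle $Z$ is then parallel and spanned by Jacobi fields for almost all $t$, so $R_{\gamma'}$ preserves $Z$ and $T$. Thus $fE_X$ is an $N$--Jacobi field.

Conversely, suppose all $fE_X$ are $N$--Jacobi fields. Then $R_{\gamma'}E_X=E_X$, so $J_z\perp E_X$. Hence $fE_X+J_z$ has no zero in $(0,\rho(v))$ when $X\ne0$.
\end{proof}

This proves Part 1 of Theorem \ref{main}. Call $N$ \emph{extremal} if $w\equiv\pi$, that is, if $\tau\equiv\rho$. \emph{From now until the end of Section \ref{s:focal}, $N$ is extremal.} Then $N$ is totally umbilic. Over $[0,\rho(v)]$ the splitting $\gamma_v'^\perp=T\oplus Z$ is parallel and $R_{\gamma'}$--invariant, and $R_{\gamma'}=\id$ on $T$. Applying the radial hypothesis to $p-1$ vectors of $T$ and one of $Z$ shows that $R_{\gamma'}\ge\id$ on $Z$. Every focal point in $(0,\rho(v))$ is a zero of some $J_z$. The $J_z(t)$ span $Z(t)$ for all but finitely many $t$.

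Let $\Psi(v,t)=\gamma_v(t)$ for $v\in\nu^1N$ and $0\le t\le\rho(v)$. Write $\bar X$ for the horizontal lift of $X$ to $\nu^1N$ by the normal connection. Then $d\Psi(\bar X)=fE_X$, and $d\Psi(z)=J_z$ for vertical $z$. So
\begin{equation}\label{metric}
\Psi^*g=dt^2+f^2g_N+h,\qquad h(z,z')=\ip{J_z}{J_{z'}},
\end{equation}
and the three summands are orthogonal. We abbreviate $\ip{\nabla_Ad\Psi(B)}{d\Psi(C)}$ to $\ip{\nabla_AB}{C}$. The Koszul formula computes this from \eqref{metric}, even where $\Psi$ is singular. Recall that $[\bar X,z]$ is vertical for a vertical field $z$.

\begin{lemma}\label{deriv}
Let $c$ be a unit speed geodesic of $N$, let $v(s)$ be a parallel unit normal field along $c$, and let $E(s,t)$ be the parallel translate of $c'(s)$ along $\gamma_{v(s)}$. For $0\le t\le\rho(v(s))$,
\[
\nabla_s\gamma'=f_tE,\qquad \ip{\nabla_sE}{\gamma'}=-f_t,\qquad \ip{\nabla_sE}{J_z}=\sin t\,\ip{H}{z}.
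\]
If $H$ is parallel in $\nu N$, then also $\nabla_sE\perp T$.
\end{lemma}

\begin{proof}
The first two formulas follow from $\partial_s\Psi=fE$. Extend $c'$ locally to a unit field $X$. The Koszul formula gives $\ip{\nabla_{\bar X}\bar X}{z}=-\frac12z(f^2)=f\sin t\,\ip{H}{z}$, which is the third formula. If $H$ is parallel, then $f$ is constant in horizontal directions, so $\ip{\nabla_{\bar X}\bar X}{\bar Y}=f^2\ip{\nabla^N_XX}{Y}=0$ along $c$.
\end{proof}

Under the global hypothesis, the frames in $T$ minimize a sum of sectional curvatures. As in Berger's classical treatment of extremal planes, the first derivative test then gives more information. Define a vertical field on $\nu^1N$ by $u(v)=H-\ip{H}{v}v$.

\begin{lemma}\label{critical}
Suppose that $\Ric_k\ge k$.

\noindent 1. If $p\ge2$, then $H$ is parallel in $\nu N$.

\noindent 2. The field $J_u/\sin t$ is parallel on $(0,\rho(v)]$, and $h(u,z)=\sin^2t\,g_0(u,z)$ for all vertical $z$.
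\end{lemma}

\begin{proof}
Let $X_1,\dots,X_p$ be an orthonormal basis of $T_xN$, and put $E_i=E_{X_i}$. The orthonormal frame $(\gamma',E_1,\dots,E_p)$ minimizes $\sum_i\sec(\gamma',E_i)$. Rotating $\gamma'$ toward $Z$, and rotating $\gamma'$ and $E_1$ in their plane, gives
\[
\sum_iR(\gamma',E_i)E_i\perp Z,\qquad \sum_{i\ge2}\ip{R(\gamma',E_i)E_i}{E_1}=0.
\]
At $t=0$, the Codazzi equation turns the second identity into $(p-1)\ip{\nabla_{X_1}H}{v}=0$. This proves Part 1.

Apply Lemma \ref{deriv} to the geodesics with initial vectors $X_i$, and let $B(t)$ be the $Z$--component of $\frac1p\sum_i\nabla_sE_i$ at $s=0$. Since $\nabla_t\nabla_sE_i=fR(\gamma',E_i)E_i$, the first identity shows that $B$ is parallel. Moreover, $B(0)=u$ and $\ip{B}{J_z}=\sin t\,\ip{u}{z}$. Differentiating twice gives $\ip{R_{\gamma'}B}{J_z}=\ip{B}{J_z}$ for all $z$. Hence $R_{\gamma'}B=B$ and $J_u=\sin t\,B$. Part 2 follows.
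\end{proof}

\section{Families of Totally Geodesic Surfaces}\label{s:surfaces}

In this section we show that deformations of certain totally geodesic surfaces can degenerate only on a discrete set. Since focal points persist by (F1), this will exclude them.

\begin{lemma}\label{variation}
Let $\sigma_\varepsilon$ be a smooth family of totally geodesic immersions of a surface into $M$. The normal part of its variation field is a Jacobi field along every geodesic of $\sigma_0$.
\end{lemma}

\begin{proof}
A geodesic segment of $\sigma_0^*g$ extends to a smooth family of geodesics $\mu_\varepsilon$ of the metrics $\sigma_\varepsilon^*g$. The curves $\sigma_\varepsilon\circ\mu_\varepsilon$ are geodesics of $M$, and their variation field differs from that of $\sigma_\varepsilon$ by a tangent field. Along a totally geodesic submanifold, the tangent and normal parts of a Jacobi field are Jacobi fields.
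\end{proof}

Let $\Sigma$ be one of the following two surfaces of curvature $1$. The first is the strip $\RR\times[0,\hp)$ with the metric $\cos^2t\,ds^2+dt^2$, and there we put $y=\sin t$. The second is a lune $\{f\ge0,\ y\ge0\}\subset\Sp^2$, where $f$ and $y$ are independent linear functions. In both cases we call $\{y=0\}$ the \emph{axis}. Every geodesic through an interior point of $\Sigma$ reaches the axis in at least one direction, and does so with $y'\ne0$.

\begin{lemma}\label{discrete}
Let $\sigma:\Sigma\to M$ be a totally geodesic isometric immersion. Let $z\mapsto Y_z$ be a linear map from a Euclidean space to the normal fields along $\sigma$ that are Jacobi along all geodesics of $\Sigma$. Suppose that $|Y_z|/y$ extends continuously to the axis with value $|z|$. Then the set of interior points at which some $Y_z$ with $z\ne0$ vanishes has no interior accumulation point.
\end{lemma}

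\begin{proof}
Follow a geodesic through an interior point to the axis. There all $Y_z$ vanish, and $Y_z'\ne0$ for $z\ne0$. Hence along the geodesic,
\begin{equation}\label{isotropic}
\ip{Y_z'}{Y_{z'}}=\ip{Y_z}{Y_{z'}'},
\end{equation}
and $Y_z$ and $Y_z'$ never vanish together if $z\ne0$.

Suppose that $Y_{z_j}(m_j)=0$, where $|z_j|=1$, $m_j\ne m$, and $m_j$ converges to the interior point $m$. We may assume that $z_j\to z$, and that the directions from $m$ to $m_j$ converge to $X$. Then $Y_z(m)=0$. With $\varepsilon_j=\dist(m,m_j)$, Taylor's formula gives
\[
0=Y_{z_j}(m)+\varepsilon_j\nabla_XY_z+o(\varepsilon_j).
\]
So $\nabla_XY_z$ lies in the subspace $\{Y_{z'}(m)\}$. By \eqref{isotropic} it is also orthogonal to this subspace. Thus $\nabla_XY_z=0$, a contradiction.
\end{proof}

\begin{proposition}\label{nofocal}
If $N$ is complete and $H\equiv0$, then $N$ has focal radius $\hp$.
\end{proposition}

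\begin{proof}
Let $c:\RR\to N$ and $v(s)$ be as in Lemma \ref{deriv}. That lemma gives $\nabla_sE=\sin t\,\gamma'$. So $\sigma(s,t)=\gamma_{v(s)}(t)$ is a totally geodesic isometric immersion of the strip. Varying $v(0)$ in its fiber gives the normal variation fields $Y_z=J_{z(s)}$, where $z(s)$ is parallel along $c$. By Lemma \ref{variation}, they satisfy the hypotheses of Lemma \ref{discrete}.

If $\gamma_{v(0)}$ had a focal point at $t_0\in(0,\hp)$, then by (F1) every nearby $\gamma_{v(s)}$ would have one near $t_0$. These are zeros of fields $Y_z$, which contradicts Lemma \ref{discrete}.
\end{proof}

\section{Points of Nonzero Mean Curvature}\label{s:mean}

In this section $\Ric_k\ge k$. We show that $M$ has constant curvature $1$ along the normal geodesics from any point where $H\ne0$.

Suppose that $H(x)\ne0$ and $q\ge2$, and put $\xi=H/|H|$. For a unit vector $\eta\in\nu_xN$ orthogonal to $\xi$, let $v_\alpha=\cos\alpha\,\xi+\sin\alpha\,\eta$. Regard $(t,\alpha)$ as polar coordinates on $\Sp^2$. Then
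\[
f=\cos t-|H|\sin t\cos\alpha\qquad\text{and}\qquad y=\sin t\sin\alpha
\]
are orthogonal linear functions. So
\[
Q=\{0\le\alpha\le\pi,\ 0\le t\le\rho(v_\alpha)\}=\{f\ge0,\ y\ge0\}
\]
is a lune with right angles. Its \emph{meridians} are the geodesics of length $\pi$ from the vertex $(\rho(\xi),0)$ to the opposite vertex. Define $\sigma_\eta:Q\to M$ by $\sigma_\eta(t,\alpha)=\gamma_{v_\alpha}(t)$.

\begin{proposition}\label{lune}
\noindent 1. The map $\sigma_\eta$ is a totally geodesic isometric immersion.

\noindent 2. It takes each meridian to a round geodesic.

\noindent 3. For all $v\in\nu^1_xN$ and $0\le t\le\rho(v)$ we have $h=\sin^2t\,g_0$.
\end{proposition}

\begin{proof}
Let $W$ be the orthogonal complement of $\xi$ and $\eta$ in $\nu_xN$. We have $u(v_\alpha)=-|H|\sin\alpha\,\partial_\alpha v_\alpha$. So Lemma \ref{critical} shows that $\partial_\alpha\sigma_\eta=\sin t\,U$, where $U$ is a parallel unit field along $\gamma_{v_\alpha}$, and that $U\perp J_z$ for $z\in W$. By continuity this also holds for $\alpha=0$ and $\alpha=\pi$. Since $\eta$ is arbitrary,
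\begin{equation}\label{axis}
J_z/\sin t\ \text{ is parallel along }\gamma_{\pm\xi}\text{ for all }z\perp\xi.
\end{equation}
Thus $\sigma_\eta$ is isometric, and $\mathrm{II}(\partial_t,\cdot)=0$. Its normal bundle is $T\oplus Z'$, where $Z'=Z\cap U^\perp$.

\smallskip\noindent\emph{Step 1: $\sigma_\eta$ is totally geodesic.}
Let $z$ be a vertical field. Every term of the Koszul formula for $\ip{\nabla_uu}{z}$ involves only $h(u,\cdot)$. By Lemma \ref{critical}, it therefore equals $\sin^2t\,g_0(\nabla^{g_0}_uu,z)$. This vanishes for $z\perp u$, because $\nabla^{g_0}_uu=-\ip{H}{v}u$.

Next let $\zeta=[\bar X,u]$, which is vertical. The flow of $\bar X$ preserves $g_0$, so the Koszul formula gives
\begin{align}
2f\ip{\nabla_uE_X}{J_z}&=\bar X\,h(u,z)-h(u,[\bar X,z])-h(\zeta,z)\notag\\
&=\sin^2t\,g_0(\zeta,z)-h(\zeta,z).\label{zeta}
\end{align}
For $z=u$ the right side is zero. Hence $\ip{\nabla_uJ_u}{E_X}=0$. This proves Part 1.

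\smallskip\noindent\emph{Step 2: no $J_z$ with $z\ne0$ vanishes in $(0,\rho(v))$, for any $v\in\nu_x^1N$.}
Moving $\eta$ in the direction $z\in W$ gives the normal variation field $Y_z=\sin\alpha\,J_z$ of $\sigma_\eta$. Since $Y_z/y=J_z/\sin t$, Lemma \ref{variation} and \eqref{axis} show that Lemma \ref{discrete} applies.

By \eqref{axis} we need only consider $v=v_\alpha$ with $0<\alpha<\pi$. A focal point of $\gamma_{v_\alpha}$ in $(0,\rho(v_\alpha))$ is a zero of some $J_z$ with $z\in W$, because $\sin t\,U$ is nonzero and orthogonal to these fields. By (F1) such a focal point would persist for all nearby $\alpha$. This contradicts Lemma \ref{discrete}.

\smallskip\noindent\emph{Step 3: $T$ and $Z'$ are parallel along $\sigma_\eta$.}
Put $z=\zeta$ and $t=\rho(v)$ in \eqref{zeta}. Since $f=0$ there, we get $|J_\zeta|=\sin t\,|\zeta|$ at $t=\rho(v)$. By Step 2 and (F2), $J_\zeta/\sin t$ is parallel. So the right side of \eqref{zeta} vanishes for all $t$ and $z$, and $\nabla_uE_X\perp Z$. Also $\ip{\nabla_uE_X}{\gamma'}=-\ip{E_X}{J_u'}=0$. Hence $T$ is parallel, and so is $Z'$.

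\smallskip\noindent\emph{Step 4: the meridians.}
Let $\mu$ be a meridian through the interior of $Q$, with arclength $r$. Over $(0,\pi)$ the parallel bundle $Z'$ is spanned by the Jacobi fields $Y_z$. So $R_{\mu'}$ preserves $Z'$ and $T$.

Now move $x$ with velocity $X$, and extend $\eta$ smoothly, keeping it orthogonal to $\xi$. By Part 1 this deforms $\sigma_\eta$, on each compact subset of the interior of $Q$, through totally geodesic immersions. The normal part of the variation field is $fE_X$ plus a section of $Z'$. By Lemma \ref{variation}, $fE_X$ is a Jacobi field along $\mu$.

Consider the fields $fE_X$, the fields $Y_z$, and $\sin r$ times the unit normal of $\mu$ in $Q$. They span an $(n-1)$--dimensional space of normal Jacobi fields that vanish at $r=0$, and they are independent at every $r\in(0,\pi)$. So $\mu$ has no conjugate points in $(0,\pi)$, and by (F3) it is round. Part 2 follows, for the two edges of $Q$ by continuity.

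In particular, $|Y_z|$ is a constant multiple of $\sin r$ along $\mu$, and so is $y$. Hence $|J_z|/\sin t=|Y_z|/y$ is constant along $\mu$. By \eqref{axis} its value at the vertex is $|z|$. Together with $U\perp J_z$, this proves Part 3.
\end{proof}

\begin{corollary}\label{constant}
Suppose that $H(x)\ne0$, and allow any $q\ge1$.

\noindent 1. All sectional curvatures of $M$ equal $1$ on an open set whose closure contains $\gamma_v([0,\rho(v)])$ for every $v\in\nu^1_xN$.

\noindent 2. If $p\ge2$ and $N$ is complete, then $M$ has constant curvature $1$.
\end{corollary}

\begin{proof}
Suppose that $p=1$, and trivialize $\nu N$ near $x$ by parallel translation. Then $\Psi^*g=dt^2+f^2ds^2+\sin^2t\,g_0$. The curve in $\Sp^n$ whose curvature vector has the same components in a parallel frame gives the same metric. So this metric has constant curvature $1$ for $0<t<\rho$.

Suppose that $p\ge2$. By Lemma \ref{critical}, $\xi$ is parallel, and $\rho_0=\rho(\xi)$ is constant. Since $f_\xi(\rho_0)=0$, the point $e=\gamma_\xi(\rho_0)$ does not depend on the footpoint. Define $a=-\gamma_\xi'(\rho_0)$, a map from $N$ to the unit sphere of $T_eM$. Lemma \ref{deriv} with $v=\xi$ gives $\nabla_s\gamma'=f_tE$ and $\nabla_sE=-f_t\gamma'$. So $a$ is a homothetic, totally geodesic immersion, and its normal space is $Z(\rho_0)$.

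By Proposition \ref{lune}, the geodesics from $e$ with initial vectors
\[
\cos\beta\,a+\sin\beta\,U,\qquad U\in Z(\rho_0),\quad|U|=1,\quad0\le\beta\le\hp,
\]
are round, since they are the meridians. Those with $0<\beta<\hp$ form an open set of directions and cover the interiors of the lunes. If $q=1$, then $a$ is a local diffeomorphism, and the geodesics with initial vector $a$ are round by Proposition \ref{split}. In both cases (F4) gives Part 1. If $N$ is complete, then $a(N)$ is a great $p$--sphere, so every direction at $e$ is accounted for. Then (F4) gives Part 2.
\end{proof}

\section{Round Hemispheres}\label{s:hemi}

A \emph{round hemisphere} in $M$ is a totally geodesic isometric immersion of the closed unit hemisphere $\Sp^2_+$ such that all sectional curvatures of $M$ equal $1$ at the points of its image. Panov and Petrunin \cite[Theorem 1.4]{PP} proved the next lemma assuming constant curvature on a \emph{neighborhood} of the image. The boundary of our hemisphere lies in the focal set of $N$, so no such neighborhood is available, and we give a direct argument.

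\begin{lemma}\label{hemisphere}
If $\sec\ge1$, $n\ge3$, and $M$ contains a round hemisphere, then $M$ has constant curvature $1$.
\end{lemma}

\begin{proof}
Let $D$ be a round hemisphere with center $o$. Let $e_\pm$ and $m_\pm$ be the ends of two perpendicular diameters. In Steps 1 and 2 we work in a tubular neighborhood of $D$ with the pulled back metric, so that $D$ is embedded.

Let $P$ be one of these four points. The geodesics of $D$ that issue from $P$ are round. So a local inverse of $\exp_P$ extends the distance from $P$ in $D$ to a smooth distance function $d_P$, defined near any given compact subset of $D$ that omits $P$ and its antipode. By (F2),
\begin{equation}\label{hess}
\Hess(\cos d_P)+\cos d_P\cdot g\ge0,
\end{equation}
with equality at a point exactly when $R_{\gamma'}=\id$ on the geodesic $\gamma$ from $P$ to that point. Define
\begin{align*}
G&=\cos d_{e_+}+\cos d_{e_-}&&\text{near the diameter }[m_-,m_+],\\
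G^*&=\cos d_{m_+}+\cos d_{m_-}&&\text{near the diameter }[e_-,e_+].
\end{align*}
By \eqref{hess}, $G''+G\ge0$ along geodesics. So $G/\sin t$ is nondecreasing on $(0,\pi)$ along any geodesic that starts at a zero of $G$. On $[m_-,m_+]$ the function $G$, its gradient and its Hessian vanish. It follows that $G\ge0$ near this diameter, and then, by Taylor's formula, that $G=O(\dist(\cdot,m_+)^4)$ near $m_+$. The same statements hold for $G^*$.

\smallskip\noindent\emph{Step 1: $G$ vanishes near $o$.}
Let $x$ be close to $o$, and let $\varepsilon>0$ be small with $\varepsilon^2\ge G^*(x)$. Write $d_\pm=d_{m_\pm}$, and let $C$ denote constants independent of $x$ and $\varepsilon$. Since $G^*$ is smooth and nonnegative, $|\nabla G^*(x)|\le C\varepsilon$. So at $x$,
\[
|d_++d_--\pi|\le C\varepsilon^2,\qquad|\nabla d_++\nabla d_-|\le C\varepsilon.
\]
The geodesic $c(t)=\exp_x((t-d_-)\nabla d_-)$ starts at $m_-$ and stays near $[m_-,m_+]$. Since $m_+=\exp_x(-d_+\nabla d_+)$, we have $\dist(c(\pi-\varepsilon),m_+)\le C\varepsilon$. Therefore
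\[
G(x)\le\frac{G(c(\pi-\varepsilon))}{\sin\varepsilon}\le C\varepsilon^3.
\]
Thus $G\le C(G^*)^{3/2}$ near $o$. By symmetry $G^*\le CG^{3/2}$. So $G\le CG^{9/4}$, and $G$ vanishes near $o$.

\smallskip\noindent\emph{Step 2: $D$ can be rotated.}
By the monotonicity of $G/\sin t$, the function $G$ vanishes on the geodesics from $m_\pm$ to the points near $o$. Without their ends $m_\pm$, these geodesics fill an open set $O$. On $O$ we have $G=0$, $\nabla G=0$, and equality in \eqref{hess} for $P=e_\pm$. So the geodesics from $e_+$ and from $e_-$ to a point of $O$ join up to form a round geodesic. The directions from $e_+$ to $O$ form an open set $\mathcal U$ to which (F4) applies.

Let $a$ and $b_0$ be the directions from $e_+$ to $m_+$ and to $o$. Let $b\perp a$ be a unit vector near $b_0$. By (F4), the geodesics from $\gamma_b(\hp)$ to $m_\pm$ pull back to quarter circles of the round sphere. Hence $\mathcal U$ contains $\cos\beta\,a+\sin\beta\,b$ for all $0<\beta<\pi$. By (F4) and continuity, the geodesics with these directions and with directions $\pm a$ sweep out a round hemisphere.

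\smallskip\noindent\emph{Step 3.}
Consider the unit vectors $b\perp a$ at $e_+$ for which there is a round hemisphere whose boundary passes through $e_+$, with tangent $a$ and inner normal $b$. This set is nonempty, and by Step 2 it is open. It is closed, because each such hemisphere is the exponential image of a disk centered at $\gamma_b(\hp)$ that depends continuously on $b$. Since $n\ge3$, it contains every unit vector orthogonal to $a$. So all geodesics from $e_+$ are round, and (F4) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Since $N$ is umbilic and not totally geodesic, $H(x)\ne0$ for some $x$. The lunes $\sigma_\eta$ and $\sigma_{-\eta}$ are restrictions of $\exp_x$, and they fit together to an immersion of the hemisphere $\{f\ge0\}$. By Proposition \ref{lune} and Corollary \ref{constant}, this is a round hemisphere. Now apply Lemma \ref{hemisphere}.
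\end{proof}

\part*{Part 2: Global Rigidity}

In Section \ref{s:focal} we show that a complete, totally geodesic, extremal $N$ gives a cover of $M$ that is a union of two disk bundles. Only the radial hypothesis is used there. Section \ref{s:proof} finishes the proof of Theorem \ref{main} and its corollaries, and Section \ref{s:radial} identifies the cover under the radial hypothesis.

\section{The Totally Geodesic Case}\label{s:focal}

Suppose that $N$ is complete and extremal, and that $H\equiv0$. Put $L=\nu^1N$, and for $v\in L$ set
\[
\Phi(v)=\gamma_v(\hp),\qquad\Theta(v)=-\gamma_v'(\hp).
\]
The components of the fibers of $\Phi$ will be called \emph{leaves}.

\begin{proposition}\label{disks}
After replacing $N$ by its universal cover if $p\ge2$, and by $\RR/2\pi\mathbb Z$ if $p=1$, the following hold.

\noindent 1. $N$ is compact, and the only focal time in $(0,\pi)$ along any $\gamma_v$ is $\hp$.

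\noindent 2. The leaves have a common dimension $\ell\ge p$, and they are the fibers of a smooth bundle $L\to F$. The map $\Theta$ takes each leaf $P$ diffeomorphically to a great $\ell$--sphere. For the resulting metric, $P\to N$ is a Riemannian submersion whose horizontal spaces are those of the normal connection. If $p=1$, it is an isometry.

\noindent 3. Let $\nu F$ be the Euclidean vector bundle with unit sphere bundle $L\to F$. Form $\hat M$ from the open $\hp$--disk bundles of $\nu N$ and $\nu F$ by identifying $tv\in\nu N$ with $(\hp-t)v\in\nu F$, for $v\in L$ and $0<t<\hp$. Then $\hat M$ covers $M$, and $N$ is embedded in $\hat M$ with focal radius $\hp$.
\end{proposition}

\begin{proof}
First replace $N$ by its universal cover, for any $p$. Since $f(\hp)=0$, the map $\Phi$ is constant on horizontal curves. Let $c$ and $v(s)$ be as in Lemma \ref{deriv}. At $t=\hp$ that lemma gives $\nabla_s\Theta=E$ and $\nabla_sE=-\Theta$. So $\Theta(v(s))$ is a unit speed great circle. Writing $v=v(0)$ and $v^*=v(\pi)$, we get $\Theta(v^*)=-\Theta(v)$, that is,
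\begin{equation}\label{return}
\gamma_v(t)=\gamma_{v^*}(\pi-t).
\end{equation}
Locally we can choose $c$, and hence $v^*$, to depend smoothly on $v$. So every $N$--Jacobi field along $\gamma_v$ is the reverse of one along $\gamma_{v^*}$. By Proposition \ref{nofocal}, the only focal time in $(0,\pi)$ is $\hp$. By (F1) its multiplicity is locally constant. If $q\ge2$, then $L$ is connected, and if $q=1$, then $d\Phi=0$. In either case $\Phi$ has constant rank, which we write as $n-1-\ell$.

A leaf $P$ is thus a closed $\ell$--dimensional submanifold of $L$. Its tangent space is the sum of the horizontal space and $\{z:J_z(\hp)=0\}$. On these summands,
\[
d\Theta(\bar X)=E_X(\hp)\in T,\qquad d\Theta(z)=-J_z'(\hp)\in Z.
\]
So $\Theta|_P$ is an immersion, and for the metric that it induces, $P\to N$ is a Riemannian submersion with the stated horizontal spaces. This submersion is proper, so $P$ is complete. By the Rank Theorem, the image of $d\Phi$ is constant along $P$, and by the Gauss Lemma it is orthogonal to $\Theta$. Hence $\Theta|_P$ is a Riemannian covering of the unit $\ell$--sphere in its orthogonal complement.

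If $\ell\ge2$, this covering is an isometry, so $P$ and $N$ are compact. This is the case when $p\ge2$. If $p=1$, then $N=\RR$, so $\ell=1$ and the leaves are the horizontal lines. As $\Theta(v(s))$ has period $2\pi$, so does every parallel normal field $v(s)$, and so does the immersion. After passing to $\RR/2\pi\mathbb Z$, the map $\Theta|_P$ is again an isometry.

The leaves are now compact. The map $\Phi$ is injective on small transversals, so these meet each leaf at most once. Hence the leaves are the fibers of a bundle $L\to F$. The map $\Phi$ induces an immersion of $F$, and $\Theta$ identifies $L$ with its unit normal bundle. The normal exponential maps of $N$ and $F$ agree under the identification in Part 3. They therefore define a map $\hat M\to M$. It is a local diffeomorphism on the disk bundle of $\nu N$ by Proposition \ref{nofocal}, and also near the zero section of $\nu F$. Since $\hat M$ is compact, it is a covering.
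\end{proof}

\section{Rigidity Under the Global Hypothesis}\label{s:proof}

\begin{proof}[Proof of Part 2 of Theorem \ref{main}]
Suppose that $H\equiv0$. By Proposition \ref{disks}, the theorem of Guijarro and Wilhelm applies to $N\subset\hat M$. The smallest eigenvalue of $R_{\gamma'}$ along a normal geodesic is $1$, and this fixes the scale of the standard metric.

If $H\not\equiv0$, we show that $M$ has constant curvature $1$. For $p\ge2$ this is Corollary \ref{constant}. If $p=1$, then $k=1$, and for $n\ge3$ we apply Theorem \ref{local}.

It remains to treat $n=2$. By Proposition \ref{split}, the curvature is $1$ on each $\gamma_v([0,\rho(v)])$. So it suffices to show that these segments are dense. Parameterize $N$ by a unit speed curve $c:\RR\to M$. Given $x\in M$, let $d(s)=\dist(x,c(s))$ and $d_0=\inf d$. We may assume that $d_0>0$. We may also assume that $d_0<\pi$, since otherwise $M$ is the unit sphere by the Maximal Diameter Theorem.

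Let $s_\varepsilon$ minimize $d(s)+\varepsilon\sqrt{1+s^2}$. Then $d(s_\varepsilon)\to d_0$ as $\varepsilon\to0$. By first variation, a minimal geodesic from $c(s_\varepsilon)$ to $x$ makes an angle $\theta<\hp$ with a unit normal $v_\varepsilon$, where $\sin\theta\le\varepsilon$. Hessian comparison, in the support sense, gives
\[
\cos^2\theta\,\cot d(s_\varepsilon)-\cos\theta\,\ip{H}{v_\varepsilon}+\varepsilon\ge0.
\]
Since $\cot\rho(v)=\ip{H}{v}$, we get $\liminf\rho(v_\varepsilon)\ge d_0$. As $M$ is compact, $x$ is a limit of points $\gamma_{v_\varepsilon}(t)$ with $t\le\rho(v_\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{average}]
The first focal time $t_1(v)$ is continuous, and $t_1(v)+t_1(-v)\le w(v)\le\pi$. Integrating over $\nu^1N$ gives the bound. In the case of equality, $t_1(v)+t_1(-v)\equiv\pi$, so $w\equiv\pi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{analytic}]
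If $H\not\equiv0$, then by Corollary \ref{constant} the curvature is $1$ on an open set, and hence everywhere. If $H\equiv0$, then $N$ is totally geodesic. In a complete real analytic manifold, a connected totally geodesic submanifold extends to a complete, connected, immersed one $N'$ (see \cite{Her}). The identity $R_{\gamma_v'}E_X=E_X$ is analytic in $v$, $X$ and $t$, so it extends from $N$ to $N'$. By Proposition \ref{split}, $N'$ is extremal, and Theorem \ref{main} applies to it.
\end{proof}

\section{Rigidity Under the Radial Hypothesis}\label{s:radial}

In this section we prove Theorem \ref{radial}. Since $\hp\le\tau\le\rho$ and $\rho(v)+\rho(-v)=\pi$, the submanifold $N$ is extremal and $H\equiv0$. So Proposition \ref{disks} applies, and it suffices to identify $\hat M$.

\subsection{The case $\ell=p$}
Each leaf is isometric to $N$. So $N=\Sp^p$, and the leaves are parallel sections that trivialize $\nu N$. No $J_z$ with $z\ne0$ vanishes in $(0,\pi)$.

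The space $T(\hp)$ is the tangent space of the great sphere $\Theta(P)$ at $\Theta(v)$. It is therefore the same for $v$ and for $v^*$. By \eqref{return}, $R_{\gamma'}E_X=E_X$ on all of $[0,\pi]$. The Jacobi fields $\sin t\,E_X$ and $J_z$ now show that $\gamma_v$ has no conjugate points in $(0,\pi)$. By (F3), $\gamma_v$ is round. So \eqref{metric} reads $dt^2+\cos^2t\,g_{\Sp^p}+\sin^2t\,g_0$, and $\hat M$ is the unit sphere.

\subsection{The case $\ell>p$}
Now $p\ge2$ and $N$ is simply connected, so $P\to N$ has connected fibers. By Gromoll--Grove \cite{GG2} and Wilking \cite{Wi1}, a Riemannian submersion from a unit sphere whose fibers are connected, and whose fibers and base have positive dimension, is metrically congruent to a Hopf fibration. Thus the fibers are unit spheres $\Sp^{d-1}$ with $d=\ell-p+1\in\{2,4,8\}$. The base is a standard projective space $\mathbb FP^m$ with $\dim_\RR\mathbb F=d$, and $m=1$ if $d=8$.

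Fix a unit vector $X\in T_xN$, and let $\mathcal Y=\{Y\perp X:R^N(Y,X)X=4Y\}$. In a Hopf fibration, $Y\mapsto\frac12[\bar X,\bar Y]^{\mathrm{vert}}$ maps $\mathcal Y$ isometrically onto each vertical space over $x$. For $|Y|=1$ the image is a unit Killing field of $\Sp^{d-1}$, so all its orbits have minimal period $2\pi$. On the other hand, on all of $\nu^1_xN$ this vector field is $v\mapsto I_Yv$, where $I_Y=-\frac12R^\perp(X,Y)$ is linear and skew-symmetric. It follows that
\[
I_Y^2=-|Y|^2\id\qquad\text{for all }Y\in\mathcal Y.
\]
Hence the fiber of $P$ through $v$ is the unit sphere of $\RR v+\{I_Yv:Y\in\mathcal Y\}$, and its metric is the one induced from $\nu_xN$. So $P$ is the unit sphere bundle of a parallel subbundle $\mathcal L_P\subset\nu N$ of rank $d$, and it carries the connection metric. The holonomy algebra contains the $I_Y$, so the holonomy group is transitive on the unit spheres of $\mathcal L_P$.

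Suppose that $q>d$. Choose $v\in P$ and a unit normal vector $v'\perp\mathcal L_P$, both over $x$, and let $P'$ be the leaf through $v'$. Then $\mathcal L_{P'}\perp\mathcal L_P$. The leaf through $(v+v')/\sqrt2$ spans the graph of a parallel isometry $\mathcal L_P\to\mathcal L_{P'}$ that takes $v$ to $v'$. Thus $\nu N$ is an orthogonal sum of $j=q/d$ parallel copies of $\mathcal L_P$.

If $j\ge2$, then fixing $v'$ and varying $v$ shows that the parallel isometries of $\mathcal L_P$ act transitively on its unit sphere over $x$. They commute with the $I_Y$. When $d=8$, the $I_Y$ generate the full endomorphism algebra of $\RR^8$, so this is impossible. Hence $j=1$ if $d=8$.

The same analysis applies to $\mathbb FP^m\subset\mathbb FP^{m+j}$. The bundle $\mathcal L_P$ and its connection are determined by the Hopf fibration. So $\nu N$ and the normal bundle of $\mathbb FP^m$ are isomorphic, as Euclidean bundles with connection, over an isometry $N\to\mathbb FP^m$. The leaves are the orbits of parallel translation, with their connection metrics, so the isomorphism takes leaves isometrically to leaves. These are all the data used to build $\hat M$ in Part 3 of Proposition \ref{disks}. Therefore $\hat M$ is diffeomorphic to $\mathbb FP^{m+j}$, and Theorem \ref{radial} is proven. \qed

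\end{document}
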